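# A short proof of Cordeiro's crossed product theorem for Steinberg algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordeiro proved that, for a ∧-preaction of a discrete inverse semigroupoid $S$ on a possibly non-Hausdorff ample groupoid $G$, the Steinberg algebra of the groupoid of germs is the crossed product of the Steinberg algebra of $G$ by $S$. We prove this in full generality from one elementary lemma. Near each unit of $G$, an element of the kernel of the canonical map is killed by a single idempotent of $S$. One partition in the unit space then writes the element explicitly as a sum of defining relations. The same method works over semirings and proves Cordeiro's kernel theorem for quotient bundles.

## 1. Introduction

### Previous results

The theorem in question is announced in the abstract of Cordeiro's paper [C] and proved as its final corollary. It is Theorem 1 below.

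Earlier results treat inverse semigroups acting on spaces.

- Beuter and Gonçalves [BG] and Hazrat and Li [HL] realised Steinberg algebras of Hausdorff groupoids as crossed products.
- Demeneghi [D] removed the Hausdorff assumption, over a field.
- Cordeiro and Beuter [CB] treated partial actions.

Gonçalves and Steinberg [GS] allow a sheaf of coefficient rings, and prove injectivity through a disintegration theorem for modules. For C\*-algebraic counterparts, see Exel [E] and Buss and Meyer [BM].

The only proof of the full statement that I know is Cordeiro's. It develops sectional algebras of semigroupoid bundles and combines three theorems about them: one on semidirect products, one on quotient bundles, and one on the kernel of the quotient map. The kernel theorem is the hard step. It is proved by induction on the number of bisections. At each stage one section is cut up by a partition of unity and its pieces are moved onto the other bisections. A final argument translates the resulting generators into crossed product relations.

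Another possible route is through a general gluing theorem or presentation for functions on non-Hausdorff spaces, such as those in [BM, Appendix B] and [MRY, §3]. The work then lies in that theorem.

### What is new

The main contribution is the proof in Section 3. It uses no bundles, induction on bisections, presentation theorem or representation theory. It ends with an explicit formula, (5), for an arbitrary element of the kernel.

Its only lemma says that a function in the Steinberg algebra which vanishes on one source fibre vanishes on all nearby fibres. This lemma shows both that the crossed product is well defined and that the canonical map from it is injective. Even if Cordeiro's induction is specialised to Theorem 1, it needs a separate argument for the first point and a new partition at every stage for the second.

Unlike that induction, our argument does not depend on subtraction. It therefore extends the theorem to semiring coefficients (Section 4).

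Section 5, which is not needed for Theorem 1, proves the quotient and kernel theorems of [C, §5.4] in their original generality, again without the induction. The other isomorphism theorems of [C] are neither used nor reproved.

### Origin of the ideas

The model is Munn's observation [M] that two elements $s,t$ of an inverse semigroup agree in its maximal group image exactly when $se=te$ for some idempotent $e$. It follows that a linear combination $\xi$ which vanishes in the group algebra satisfies $\xi e=0$ for some $e$. So $\xi=\xi-\xi e$ is a combination of the elements $s-se$.

We apply this over each unit of $G$. Localising over the unit space is also the idea behind the sheaf methods of [GS]. The description (2) of germs by idempotents is standard [E, CB].

## 2. Definitions and statement

We write $d$ and $r$ for source and range.

### Steinberg algebras

An *ample groupoid* $G$ is an étale groupoid whose unit space $G^0$ is Hausdorff and has a basis of compact open sets. The space $G$ need not be Hausdorff. We use the following fact.

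**(P)** Every open cover of a compact open Hausdorff subset of an ample groupoid is refined by a finite partition into compact open sets.

To see this, refine to a finite cover by compact open subsets and take successive differences.

Let $R$ be a unital ring and $A$ an $R$-algebra, that is, a ring with a compatible $R$-bimodule structure. Both are discrete, neither need be commutative, and $A$ need not be unital. The *Steinberg algebra* $AG$ consists of the finite sums of functions $a1_B\colon G\to A$, where $a\in A$ and $B$ is a compact open bisection. Its product is convolution. By (P), this agrees with the definition in [C] by continuous compactly supported functions on Hausdorff open sets.

For a compact open set $U\subseteq G^0$, let $f|_U$ be the function equal to $f$ on $d^{-1}(U)$ and to zero elsewhere. Since $(a1_B)|_U=a1_{BU}$, this operation preserves $AG$.

### Preactions

An *inverse semigroupoid* $S$ is a category, possibly without identities, in which every $s$ has a unique $s^*$ with $ss^*s=s$ and $s^*ss^*=s^*$. Idempotents at the same vertex commute. We write $u\le s$ if $u=se$ for an idempotent $e$, or equivalently if $u=su^*u$. This order respects products and inverses. We give $S$ the discrete topology.

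An *ideal* of $G$ is a subset $D$ with $DG\cup GD\subseteq D$. For an ideal, the conditions $g\in D$, $d(g)\in D$ and $r(g)\in D$ are equivalent.

A continuous open *∧-preaction* of $S$ on $G$ is a family of isomorphisms of topological groupoids $\theta_s\colon D_s\to D_{s^*}$ between open ideals, such that $\theta_{s^*}=\theta_s^{-1}$ and $\theta_{st}$ extends $\theta_s\theta_t$ whenever $st$ is defined. We do not assume that $s\le t$ implies $D_s\subseteq D_t$. (In [C] the domains are ideals of ideals. In a groupoid these are ideals, since $h=(hg)g^{-1}$ and $h=g^{-1}(gh)$ whenever the products are defined.)

The *semidirect product* is $\Sigma=\{(s,g):g\in D_s\}\subseteq S\times G$, with
$$d(s,g)=(d(s),d(g)),\qquad r(s,g)=(r(s),r(\theta_s(g))),$$
$$(s,g)(t,h)=\bigl(st,\ \theta_{t^*}(g\,\theta_t(h))\bigr).$$
As in [C], we take the preaction to be associative, meaning that this product is associative.

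Put $(s,g)\sim(t,g)$ if $g\in D_u$ for some $u\le s,t$. The *groupoid of germs* is $H=\Sigma/{\sim}$, with quotient map $q(s,g)=[s,g]$.

### The germ relation

If $e$ is idempotent, then $\theta_e$ extends $\theta_e\theta_e=\theta_e\theta_e^{-1}$, so it is the identity of $D_e$. The extension axiom therefore gives, for idempotents $e$ at $d(s)$,
$$D_s\subseteq D_{s^*s},\qquad D_s\cap D_e\subseteq D_{se},\qquad \theta_{se}=\theta_s\ \text{ on }D_s\cap D_e. \tag{1}$$

For a vertex $v$ and $x\in G^0$, let $E(v,x)$ be the set of idempotents $e$ at $v$ with $x\in D_e$. By (1) it is closed under products. If $d(s)=d(t)=v$ and $g\in D_s\cap D_t$, then
$$(s,g)\sim(t,g)\iff se=te\ \text{ for some }e\in E(v,d(g)). \tag{2}$$
Indeed, given $u$ take $e=u^*u$, and given $e$ take $u=se$.

For completeness, we recall why $H$ is an ample groupoid. By (1) and (2), $\sim$ is an equivalence relation, and $\theta_u,\theta_s$ agree on their common domain when $u\le s$. So $d$ and $r$ descend to $H$. The product descends too: if $u$ and $w$ witness equivalences of the two factors, then $uw$ witnesses the equivalence of the products. The units are the germs $[e,x]$ with $e$ idempotent and $x\in G^0$, and $[s,g]^{-1}=[s^*,\theta_s(g)^{-1}]$.

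The map $q$ is open because the sets $D_u$ are open. It therefore maps each $\{s\}\times D_s$ homeomorphically onto an open set, and the operations are continuous in these charts. The unit space is identified by $d$ with an open subset of $S^0\times G^0$. The sets $[s,B]=q(\{s\}\times B)$, for compact open bisections $B\subseteq D_s$, form a basis of compact open bisections.

### The crossed product

Let $I_s=\{f\in AG: f=0\text{ outside }D_s\}$. For $f\in I_s$, let $\Theta_s f=f\circ\theta_{s^*}$, extended by zero. Lemma 2(b) below shows that $\Theta_sf\in I_{s^*}$. The *naive crossed product* is
$$L=\bigoplus_{s\in S}\delta_sI_s,\qquad (\delta_sf)(\delta_tf')=\delta_{st}\,\Theta_{t^*}(f*\Theta_tf'),$$
where the product is zero if $st$ is undefined. Let $N$ be the additive subgroup generated by the elements
$$\delta_sf-\delta_tf\qquad(s\le t,\ f\in I_s\cap I_t).$$

**Theorem 1** (Cordeiro). *There is a surjective $R$-algebra homomorphism $\Phi\colon L\to AH$ with $\Phi(\delta_s\,a1_B)=a1_{[s,B]}$, and its kernel is $N$. Hence $N$ is the ideal generated by the elements above, and the crossed product $L/N$ is isomorphic to $AH$.*

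## 3. The proof

**Lemma 2.** *Let $f\in AG$.*

*(a) If $f$ vanishes on $d^{-1}(x)$, then it vanishes on $d^{-1}(O)$ for some open neighbourhood $O$ of $x$ in $G^0$.*

*(b) If $f\in I_s$, then $f=f|_U$ for some compact open $U\subseteq D_s\cap G^0$. In particular, $I_s$ is spanned by the functions $a1_B$ with $B\subseteq D_s$.*

*Proof.* Write $f=\sum_i a_i1_{B_i}$.

(a) Each $d(B_i)$ is compact, hence closed in $G^0$. So the terms with $x\notin d(B_i)$ vanish over a neighbourhood of $x$, and we may drop them. For the others, let $g_i$ be the point of $B_i$ with source $x$, and put
$$O=\bigcap_{g_i=g_j}d(B_i\cap B_j).$$
Over $O$, the bisections through a given $g\in d^{-1}(x)$ coincide. Their coefficients add up to $f(g)=0$, so these terms cancel over $O$.

(b) By (a), the set $\{d(g):f(g)\ne0\}$ is closed in $G^0$. It lies in $\bigcup_i d(B_i)$, so it is compact. It also lies in the open set $D_s\cap G^0$, so it has a compact open neighbourhood $U$ there. Then $f=f|_U=\sum_i a_i1_{B_iU}$, and $B_iU\subseteq D_s$. ∎

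*Proof of Theorem 1.*

**Step 1: the map.** Regard $\xi=\sum_s\delta_sf_s$ as the function $(s,g)\mapsto f_s(g)$ on $\Sigma$. The product of $L$ is then convolution on $\Sigma$. Indeed, for $\ell\in D_t$,
$$\Theta_{t^*}(f*\Theta_tf')(\ell)=\sum_{g\theta_t(h)=\theta_t(\ell)}f(g)f'(h),$$
where $g\in D_s$ and $h\in D_t$, and the summation condition says that $(s,g)(t,h)=(st,\ell)$.

Define a bimodule map by summing over germs:
$$\Phi\xi(\gamma)=\sum_{q(y)=\gamma}\xi(y).$$
Elements $y,z\in\Sigma$ are composable exactly when their germs are. So $\Phi(\xi\eta)(\gamma)$ and $(\Phi\xi*\Phi\eta)(\gamma)$ both equal the finite sum $\sum_{q(y)q(z)=\gamma}\xi(y)\eta(z)$.

We have $\Phi(\delta_s\,a1_B)=a1_{[s,B]}$, and by Lemma 2(b) these functions span the image. By (P), every compact open bisection of $H$ is a finite disjoint union of sets $[s,B]$. So the image is $AH$. Also $N\subseteq\ker\Phi$, since $[s,g]=[t,g]$ whenever $s\le t$ and $g\in D_s\cap D_t$.

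**Step 2: the kernel.** Let $\xi=\sum_{s\in F}\delta_sf_s\in\ker\Phi$, with $F$ finite. A germ $[s,g]$ determines $d(s)$, so we may treat each vertex separately and assume that all $s\in F$ have the same source $v$. By Lemma 2(b), there is a compact open set $K\subseteq G^0\cap\bigcup_{s\in F}D_s$ with $f_s=f_s|_K$ for all $s\in F$.

Fix $x\in K$. By (1), $E(v,x)$ is a nonempty commutative semigroup. For each pair $s,t\in F$ such that $se'=te'$ for some $e'\in E(v,x)$, choose one such $e'$. Let $e\in E(v,x)$ be the product of these choices. By (2),
$$[s,g]=[t,g]\iff se=te\qquad(s,t\in F,\ \ g\in D_s\cap D_t,\ \ d(g)=x). \tag{3}$$

For $w\in Fe$, put
$$k_w=\sum_{s\in F,\ se=w}f_s\ \in AG.$$
This function vanishes on $d^{-1}(x)$: if some summand $f_s$ is nonzero at $g\in d^{-1}(x)$, then (3) gives $k_w(g)=\Phi\xi([s,g])=0$.

By Lemma 2(a), all the $k_w$ vanish over an open neighbourhood $O_x\subseteq D_e\cap G^0$ of $x$. For every compact open $U\subseteq O_x$, we have $f_s|_U\in I_s\cap I_{se}$ by (1), and
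$$\sum_{s\in F}\delta_{se}\,f_s|_U=\sum_{w\in Fe}\delta_w\,k_w|_U=0. \tag{4}$$

By (P), partition $K$ into compact open sets $U_1,\dots,U_m$, each contained in some $O_x$. Let $e_1,\dots,e_m$ be the corresponding idempotents. Then (4) gives
$$\xi=\sum_{j=1}^m\ \sum_{s\in F}\bigl(\delta_s\,f_s|_{U_j}-\delta_{se_j}\,f_s|_{U_j}\bigr). \tag{5}$$
Since $se_j\le s$, every term lies in $N$. ∎

## 4. Semiring coefficients

Steinberg algebras of non-Hausdorff groupoids have also been studied with coefficients that lack subtraction [NZ]. For any semiring $A$ with absorbing zero, define $AG$, $L$ and $\Phi$ by the formulas above.

**Theorem 3.** *The map $\Phi$ induces a semiring isomorphism $L/{\equiv}\ \to AH$, where $\equiv$ is the congruence generated by $\delta_sf\equiv\delta_tf$ for $s\le t$ and $f\in I_s\cap I_t$.*

*Proof.* Write two functions $f,f'\in AG$ using a common list of bisections. The proof of Lemma 2(a) shows that if they agree on $d^{-1}(x)$, then they agree over a neighbourhood of $x$. Lemma 2(b) and Step 1 carry over, and show that $\Phi$ is a surjective homomorphism which is constant on $\equiv$-classes.

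Suppose $\Phi\xi=\Phi\xi'$. Carry out Step 2 for both elements with the same $F$, $K$ and $e$. Then $k_w$ and $k'_w$ agree on $d^{-1}(x)$, hence over a neighbourhood of $x$. Partitioning $K$ as before gives
$$\xi\equiv\sum_{j,s}\delta_{se_j}f_s|_{U_j}=\sum_{j,s}\delta_{se_j}f'_s|_{U_j}\equiv\xi'.\qquad∎$$

## 5. Quotient bundles

We now prove the two theorems of [C, §5.4] on quotient bundles. Parts (a) and (b) of Theorem 4 follow Cordeiro's approach and are included for completeness. In part (c), the fibrewise argument replaces his induction.

### Setting

Let $R$ be a unital topological ring. Let $\Gamma$ be an étale semigroupoid, so that $d$ and $r$ are local homeomorphisms into a locally compact Hausdorff space $\Gamma^0$. Assume that $\Gamma$ is *locally $R$-normal*: every point has a basis of neighbourhoods in which any two disjoint closed sets are sent to $0$ and $1$ by some continuous $R$-valued function.

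A *continuous $R$-bundle* is a continuous homomorphism $\pi\colon\Lambda\to\Gamma$ of topological semigroupoids with the following properties.

- Two elements are composable exactly when their images are.
- The fibres $\Lambda_\gamma$ are $R$-bimodules, and multiplication induces bimodule maps $\Lambda_\gamma\otimes_R\Lambda_{\gamma'}\to\Lambda_{\gamma\gamma'}$.
- The bimodule operations and the zero section are continuous.

For a Hausdorff open set $V\subseteq\Gamma$, let $C_c(V,\pi)$ consist of the sections that are continuous on $V$ and vanish outside a compact subset of $V$. The *sectional algebra* $\mathcal A(\pi)$ is the sum of these bimodules, with convolution.

A *bundle congruence* is a pair of open congruences $\sim$ on $\Gamma$ and $\Lambda$. They identify only arrows with the same source and range, and they respect $\pi$ and the bimodule operations. In addition, whenever $\gamma\sim\pi(\lambda)$, some element of $\Lambda_\gamma$ is equivalent to $\lambda$.

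Let $\bar\pi\colon\bar\Lambda\to\bar\Gamma$ be the quotient bundle. The quotient maps $p\colon\Gamma\to\bar\Gamma$ and $P\colon\Lambda\to\bar\Lambda$ are continuous open homomorphisms with $\bar\pi P=p\pi$. Each restriction $P\colon\Lambda_\gamma\to\bar\Lambda_{p(\gamma)}$ is a surjective bimodule map. Since $p$ preserves sources and ranges, it maps each open bisection homeomorphically onto an open bisection.

A *conjugate* of $\alpha\in C_c(V,\pi)$ is a section of the form $\psi\alpha\varphi$, extended by zero. Here $\varphi\colon W\to V$ is a homeomorphism from an open subset of $\Gamma$, and $\psi$ is a homeomorphism between open subsets of $\Lambda$ whose domain contains $\alpha(V)$. Both maps must send each point to an equivalent point.

**Theorem 4** (Cordeiro). *Put $T\alpha(c)=\sum_{p(\gamma)=c}P(\alpha(\gamma))$.*

*(a) $T$ is an $R$-algebra homomorphism $\mathcal A(\pi)\to\mathcal A(\bar\pi)$.*

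*(b) If $P$ is locally injective, then $T$ is surjective.*

*(c) Suppose that $\pi$ is a local homeomorphism and that only zeros are equivalent to zeros. Then $\ker T$ is additively generated by the differences $\alpha-\psi\alpha\varphi$ between sections and their conjugates.*

*Proof.* We use $R$-valued partitions of unity, constructed as usual. Let $C$ be a compact subset of a locally compact, locally $R$-normal Hausdorff space, and fix an open cover of $C$. For each point of $C$, local $R$-normality gives a continuous function that equals $1$ near that point and has compact support in a member of the cover. Choose finitely many such functions $b_j$ so that at each point of $C$ one of them equals $1$. Then the functions $h_j=(1-b_1)\cdots(1-b_{j-1})b_j$ sum to $1$ on $C$. In particular, $\mathcal A(\pi)$ is spanned by the $C_c(V,\pi)$ with $V$ an open bisection.

(a) For such a $V$ and $\alpha\in C_c(V,\pi)$, the section $T\alpha$ is $P\alpha(p|_V)^{-1}$ extended by zero. It therefore lies in $C_c(pV,\bar\pi)$. The map $T$ is a bimodule map, and both $T(\alpha*\beta)(c)$ and $(T\alpha*T\beta)(c)$ equal
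$$\sum_{p(\gamma)p(\gamma')=c}P(\alpha(\gamma))\,P(\beta(\gamma')).$$

(b) Let $\beta\in C_c(Y,\bar\pi)$ and $p(\gamma)\in Y$. Choose an open bisection $V\ni\gamma$ with $pV\subseteq Y$, and choose $\lambda\in\Lambda_\gamma$ with $P(\lambda)=\beta(p(\gamma))$. Let $Z\subseteq\pi^{-1}V$ be an open neighbourhood of $\lambda$ on which $P$ is injective.

The map $\sigma=(P|_Z)^{-1}\beta p$ is defined and continuous on an open neighbourhood $V'\subseteq V$ of $\gamma$. It is a section, because $p\pi\sigma=p$ and $p$ is injective on $V$. If $h\colon Y\to R$ is continuous with compact support in $pV'$, then $h\beta=T((h\circ p)\sigma)$. A partition of unity on $Y$ now shows that $\beta$ is in the image.

(c) In a conjugate $\psi\alpha\varphi$, the map $\psi$ sends zeros to zeros, so $\psi\alpha\varphi\in C_c(W,\pi)$. Reindexing the sum by $\varphi$ gives $T(\psi\alpha\varphi)=T\alpha$. Thus the stated differences lie in $\ker T$.

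For the converse, the hypothesis on zeros makes $P$ bijective on each fibre. So for an open bisection $V$, the map $P\colon\pi^{-1}V\to\bar\pi^{-1}(pV)$ is a continuous open bijection, hence a homeomorphism. If $V,W$ are open bisections with $pV=pW$, we can therefore move continuous sections from $V$ to $W$ by conjugating with
$$\varphi=(p|_V)^{-1}p|_W,\qquad\psi=(P|_{\pi^{-1}W})^{-1}P|_{\pi^{-1}V}.$$
This commutes with multiplication by functions of the form $h\circ d$.

Let $\alpha=\sum_i\alpha_i\in\ker T$, where $\alpha_i\in C_c(V_i,\pi)$ vanishes outside a compact subset $C_i$ of an open bisection $V_i$. Fix $x\in C=\bigcup_i d(C_i)$. The terms with $x\notin d(C_i)$ vanish over a neighbourhood of $x$. We work in that neighbourhood and drop them.

For the other terms, let $\gamma_i\in V_i$ be the point with source $x$. Group the indices by the value of $p(\gamma_i)$, and let $i'$ denote a fixed representative of the group of $i$. Over a small open neighbourhood $O\subseteq\bigcap_i d(pV_i\cap pV_{i'})$ of $x$, the bisections $pV_i$ and $pV_{i'}$ coincide. Let $\beta_i$ be $\alpha_i$ moved from $V_i\cap d^{-1}O$ to $V_{i'}\cap d^{-1}O$.

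The sum of the $\beta_i$ in one group is a continuous section on $V_{i'}\cap d^{-1}O$. Its value at $\gamma_{i'}$ is sent by $P$ to $T\alpha(p(\gamma_{i'}))=0$, so that value is zero. Since $\pi$ is a local homeomorphism, this section agrees with the zero section near $\gamma_{i'}$. After shrinking $O$, we therefore have $\sum_i\beta_i=0$.

Hence, for every continuous $h$ with compact support in $O$,
$$(h\circ d)\,\alpha=\sum_i\bigl((h\circ d)\,\alpha_i-(h\circ d)\,\beta_i\bigr)$$
is a sum of the stated differences. Take a partition of unity for $C$ in the Hausdorff, locally $R$-normal open set $\bigcup_i d(V_i)\subseteq\Gamma^0$, subordinate to the neighbourhoods $O$. Summing the corresponding identities expresses $\alpha$ as such a sum. ∎
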